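\documentclass[pra,aps,amsfonts,amsmath,twocolumn]{revtex4}
\usepackage{bm}
\newcommand{\vek}[1]{\bm{\mathrm{#1}}}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\kv}{\vek{k}}
\newcommand{\qv}{\vek{q}}
\newcommand{\NSR}{\text{NSR}}
\newcommand{\ZS}{\text{ZS}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact inequalities for the T-matrix theory of polarized Fermi
gases in the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normal phase of a three-dimensional polarized Fermi gas
in ladder approximation. We prove that the correlation pressure
decreases with the difference of the two chemical potentials and
increases with their mean, at any temperature, polarization and
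scattering length. The Nozi\`eres-Schmitt-Rink correction to the
polarization therefore always has the wrong sign. The same
inequalities tell us how to choose self-consistent quasiparticle
shifts such that $\mu_\up-\mu_\down$ exceeds its value in the ideal
gas with the same densities. In the resulting scheme, the polarization
has the right sign in the entire normal phase, the spin susceptibility
lies strictly between zero and that of the ideal gas, and the
Luttinger theorem holds. At zero temperature, the scheme coincides
with that of Pantel, Davesne and Urban and with the particle-particle
random-phase approximation.
\end{abstract}
\maketitle

\section{Introduction}
The theory of Nozi\`eres and Schmitt-Rink (NSR) \cite{NSR,SadeMelo} is
the simplest description of the normal phase of an attractive Fermi
gas that connects the BCS regime with the Bose-Einstein condensation
(BEC) of dimers. It adds to the pressure of the ideal gas the
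contribution of pairs, calculated from the ladder diagrams. This idea
and its refinements are in use for cold atoms as well as for nuclear
matter (see Ref.~\cite{Review} for a review).

Experiments with different densities $\rho_\up>\rho_\down$ of the two
spin states \cite{Shin,Nascimbene} called for an extension to the
polarized gas. Here the NSR theory runs into a serious difficulty.
Around the unitary limit, it predicts $\rho_\up<\rho_\down$ for
chemical potentials $\mu_\up>\mu_\down$ \cite{LiuHu,Parish}, and a
negative spin susceptibility $\chi$ \cite{Kashimura}. Summing the
Dyson series reduces the affected region but does not remove it
\cite{Review}.

Several remedies are known. One can dress one line of the self-energy
\cite{Kashimura}, dress all lines as in the Luttinger-Ward theory
\cite{Enss,Frank,Pini}, or include the interaction between pairs
\cite{Gubbels}. Pantel, Davesne and Urban (PDU) \cite{PDU} found a
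particularly economical solution. They keep only a shift of the
quasiparticle energies to all orders, and obtain the correlated
density from the formula of Zimmermann and Stolz (ZS) \cite{ZS}. They
verified at two interaction strengths that the polarization has the
right sign. At unitarity they found $\chi$ to be positive and below
the ideal-gas value $\chi_0$, which they considered plausible. At
temperature $T=0$, their approach goes over into the particle-particle
random-phase approximation (pp-RPA) of Urban and Schuck
\cite{UrbanSchuck}. Constant shifts had been used before for the
unpolarized gas \cite{Perali}, and were recently combined with the
full Dyson equation for the polarized gas at $T=0$ \cite{Pirolo}.

In these works, the Luttinger theorem is understood analytically: it
has been proved for the pp-RPA \cite{UrbanSchuck} and for fully
self-consistent approximations \cite{PieriStrinati}. The sign of the
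polarization, on the other hand, is read off from numerical solutions.
It is not obvious why a given remedy works, or whether it works for
all parameters.

In this article we settle this question for a class of schemes with
constant shifts. The central result is that the ladder contribution to
the pressure is a monotonic function of both the difference and the
mean of the chemical potentials. We have not found these inequalities
in the literature. They lead to a simple modification of the PDU
scheme for which we prove
\begin{equation}
\mu_\up-\mu_\down>\delta\mu_0(\rho_\up,\rho_\down,T)>0\,,\qquad
0<\chi<\chi_0\,.
\label{main}
\end{equation}
Here $\delta\mu_0$ and $\chi_0$ refer to the ideal gas with the same
densities and temperature. The first relation holds for any
$\rho_\up>\rho_\down>0$, the second one for the unpolarized gas. Both
are valid in the whole normal phase, for any scattering length $a$ and
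without a cutoff. At $T=0$ no modification is needed, so that the
first relation is a property of the PDU scheme and of the pp-RPA as
they stand.

We define the schemes in \Sec{sec:formalism}. The monotonicity of the
pair correlations is derived in \Sec{sec:density} and applied to the
polarization and the spin susceptibility in \Sec{sec:susceptibility}.
Section~\ref{sec:phasediagram} deals with the phase diagram and the
limit $T\to0$. In \Sec{sec:conclusions} we summarize and point out
what remains open. We set $\hbar=k_B=1$ and $\beta=1/T$, and write
$\int_{\kv}$ for $\int d^3k/(2\pi)^3$.

\section{Formalism}\label{sec:formalism}
We consider atoms of mass $m$ with a zero-range interaction. The
ladder diagrams are built from quasiparticle Green's functions
$G^*_\sigma=1/(\omega-\xi_{\kv\sigma})$, with
$\xi_{\kv\sigma}=k^2/(2m)-\nu_\sigma$. The effective chemical
potentials (called $\mu^*_\sigma$ in Ref.~\cite{PDU}) are written as
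\begin{equation}
\nu_{\up}=\nu+h\,,\qquad \nu_{\down}=\nu-h\,,\qquad h\geq0\,.
\end{equation}
For a pair with momentum $\qv$ and complex energy $z$, the T matrix is
$\Gamma=-D$, where
\begin{gather}
D^{-1}(z,q)=J(z,q)-\frac{m}{4\pi a}\,,\label{D}\\
J(z,q)=\int_{\kv}\left(\frac{1-f(\xi_\up)-f(\xi_\down)}
{z-\xi_\up-\xi_\down}+\frac{m}{k^2}\right).\label{J}
\end{gather}
Here $\xi_\up=\xi_{\qv/2+\kv,\up}$, $\xi_\down=\xi_{\qv/2-\kv,\down}$,
and $f$ is the Fermi function. By ``normal phase'' we mean that there
is no pairing instability at any momentum,
\begin{equation}
r(q)\equiv D^{-1}(0,q)>0\quad\text{for all }q\,.
\label{normal}
\end{equation}
This includes stability against pairing of the
Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) type.

The contribution of the ladders to the pressure is \cite{NSR,SadeMelo}
\begin{align}
p^{(1)}&=-\int_{\qv}T\sum_n e^{i\Omega_n0^+}\ln D^{-1}(i\Omega_n,q)
\nonumber\\
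&=\int_{\qv}\int\frac{d\Omega}{\pi}\,g(\Omega)\,\delta(\Omega,q)\,,
\label{p1}
\end{align}
with $\Omega_n=2\pi nT$, the Bose function $g$, and the phase shift
$\delta=\arg D(\Omega+i0,q)$. In the NSR theory, one sets
$\nu_\sigma=\mu_\sigma$ and adds
\begin{equation}
\rho^{\NSR}_\sigma=\frac{\partial p^{(1)}}{\partial\nu_\sigma}
\end{equation}
to the ideal-gas density
$\rho_0(\nu_\sigma)=\int_{\kv}f(\xi_{\kv\sigma})$. As is well known
\cite{Serene,PDU}, $\rho^{\NSR}_\sigma$ is the density carried by the
term $G^{*2}_\sigma\Sigma_\sigma$, where $\Sigma_\sigma$ is the ladder
self-energy.

Let us now allow for constant shifts,
\begin{equation}
\mu_\sigma=\nu_\sigma+U_\sigma\,.
\label{shift}
\end{equation}
The Dyson equation then contains $\Sigma_\sigma-U_\sigma$, and to
first order in this difference
\begin{equation}
G_\sigma=G^*_\sigma+G^{*2}_\sigma\,(\Sigma_\sigma-U_\sigma)\,.
\label{G}
\end{equation}
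The corresponding density is
$\rho_0(\nu_\sigma)+\rho^{\NSR}_\sigma+\chi_\sigma U_\sigma$, where
$\chi_\sigma=\rho_0'(\nu_\sigma)$. We take over from PDU the
requirement that the correlated density $\rho^{(1)}$ be the same for
both spins. This gives
\begin{equation}
\rho_\sigma=\rho_0(\nu_\sigma)+\rho^{(1)}\,,\qquad
U_\sigma=\frac{\rho^{(1)}-\rho^{\NSR}_\sigma}{\chi_\sigma}\,.
\label{family}
\end{equation}
Equations (\ref{shift}) and (\ref{family}) describe a family of
schemes, one for each choice of $\rho^{(1)}$. All of them agree with
the NSR equation of state to first order in the correlations, because
$\rho_0(\mu_\sigma)\simeq\rho_0(\nu_\sigma)+\chi_\sigma U_\sigma$. The
choice $\rho^{(1)}=0$ is the familiar passage from perturbation theory
at fixed chemical potentials to that at fixed densities
\cite{LuttingerWard}.

PDU subtract in \Eq{G} the on-shell self-energy
$\Real\Sigma_\sigma(\xi_{\kv\sigma},\kv)$ at each momentum. They show
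that the correlated density is then [Eq.~(10) of Ref.~\cite{PDU}]
\begin{equation}
\rho^{\ZS}=-\int_{\qv}\int\frac{d\Omega}{\pi}\,g'(\Omega)
\Big(\delta-\frac12\sin2\delta\Big)\,.
\label{ZS}
\end{equation}
Comparing the two subtractions, we see that $\rho^{(1)}=\rho^{\ZS}$ in
\Eq{family} corresponds to
\begin{equation}
U_\sigma=-\frac{1}{\chi_\sigma}\int_{\kv}f'(\xi_{\kv\sigma})
\Real\Sigma_\sigma(\xi_{\kv\sigma},\kv)\,,
\label{average}
\end{equation}
the thermal average of the on-shell self-energy. When calculating
$\mu_\sigma$, PDU use the value at the Fermi momentum instead of this
average. The two prescriptions lead to the same densities and the same
phase boundary in terms of the densities, and they are identical at
$T=0$.

An important role will be played by the mean shift
$\bar U=(U_\up+U_\down)/2$. According to \Eq{family},
\begin{gather}
\bar U=\frac12\Big(\frac1{\chi_\up}+\frac1{\chi_\down}\Big)
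\big(\rho^{(1)}-\rho_{\max}\big)\,,\label{Ubar}\\
\rho_{\max}=\frac{\chi_\down\rho^{\NSR}_\up+\chi_\up\rho^{\NSR}_\down}
{\chi_\up+\chi_\down}\,.\label{rhomax}
\end{gather}
We will prove that $\rho_{\max}>0$. Hence the interval
\begin{equation}
0\leq\rho^{(1)}\leq\rho_{\max}
\label{window}
\end{equation}
is never empty. It consists of the choices for which the correlated
density is not negative and the mean shift is not repulsive. The
scheme we propose is to restrict the ZS density to this interval,
\begin{equation}
\rho^{(1)}=\min\{\max\{\rho^{\ZS},0\},\,\rho_{\max}\}\,.
\label{scheme}
\end{equation}
All quantities are explicit functions of $\nu_\up$, $\nu_\down$ and
$T$, and only the T matrix of the NSR theory is needed to compute
them.

\section{Monotonicity of the pair correlations}\label{sec:density}
In this section we show that, everywhere in the normal phase,
\begin{equation}
X\equiv\frac{\partial p^{(1)}}{\partial\nu}>0\,,\qquad
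Y\equiv-\frac{\partial p^{(1)}}{\partial h}>0\quad(h>0)\,.
\label{XY}
\end{equation}
We first take $T>0$ and come back to $T=0$ afterwards.

Let us start with the spectral weight of two free quasiparticles,
$A(\Omega,q)=-\Imag J(\Omega+i0,q)/\pi$. It vanishes below the
threshold $\Omega=q^2/(4m)-2\nu$. Above it, the relative momentum is
$k=\sqrt{m(\Omega+2\nu)-q^2/4}$, and the two energies are
\begin{equation}
\xi_{\up,\down}=\frac\Omega2\pm x\,,\qquad
x=\frac{\kv\cdot\qv}{2m}-h\,.
\end{equation}
The Pauli factor in \Eq{J} becomes
\begin{equation}
s(\Omega,x)=\frac{\sinh(\beta\Omega/2)}
{\cosh(\beta\Omega/2)+\cosh\beta x}\,.
\label{s}
\end{equation}
It has the sign of $\Omega$, and its modulus is an even function of
$x$ that strictly decreases with $|x|$. In three dimensions, the
angular average distributes $\kv\cdot\qv/(2m)$ uniformly over
$[-u,u]$, with $u=kq/(2m)$. Therefore
\begin{equation}
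A(\Omega,q)=\frac{m^2}{4\pi^2q}\int_{-u-h}^{u-h}dx\,s(\Omega,x)\,.
\label{A}
\end{equation}
At fixed $\Omega$ and $q$, the chemical potentials enter only through
the limits of this integral. Increasing $h$ moves the interval away
from the maximum of $|s|$, while increasing $\nu$ widens it.
Explicitly, with $\partial u/\partial\nu=q/(2k)$,
\begin{align}
\partial_hA&=-\frac{m^2}{4\pi^2q}
\big[s(\Omega,u-h)-s(\Omega,u+h)\big]\,,\label{dhA}\\
\partial_\nu A&=\frac{m^2}{8\pi^2k}
\big[s(\Omega,u-h)+s(\Omega,u+h)\big]\,.\label{dnuA}
\end{align}
Since $|u-h|<u+h$ for $u,h>0$, we have above threshold, for
$\Omega\neq0$,
\begin{equation}
\Omega A>0\,,\qquad \Omega\,\partial_\nu A>0\,,\qquad
\Omega\,\partial_hA<0\,.
\label{signs}
\end{equation}

The function $J$ grows like $|z|^{1/2}$, because its vacuum part is
$(m/4\pi)\sqrt{q^2/4-m(2\nu+z)}$. Its derivatives with respect to
$\lambda=\nu$ or $h$, however, vanish for $|z|\to\infty$. They obey
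the unsubtracted dispersion relation
\begin{equation}
-\partial_\lambda J(z,q)=\int d\Omega\,
\frac{\partial_\lambda A(\Omega,q)}{\Omega-z}\,.
\label{dJ}
\end{equation}
There is no boundary term, since $A$ goes to zero at the threshold.

Next we need the sign of the spectral weight of $D$. With one
subtraction at $z=0$,
\begin{equation}
D^{-1}(z,q)=r(q)-z\int d\Omega\,
\frac{A(\Omega,q)}{\Omega\,(\Omega-z)}\,,
\label{subtracted}
\end{equation}
and consequently
\begin{equation}
\Imag\frac{D^{-1}}{z}=-\Imag z\left(\frac{r(q)}{|z|^2}
+\int d\Omega\,\frac{A/\Omega}{|\Omega-z|^2}\right).
\end{equation}
By Eqs.~(\ref{normal}) and (\ref{signs}), the bracket is positive.
Thus $D$ has no poles off the real axis, and $\Imag(zD)>0$ in the
upper half plane. Moreover, $D$ is finite at $z=0$ and falls off like
$|z|^{-1/2}$. It follows that
\begin{equation}
D(z,q)=\int d\Omega\,\frac{B(\Omega,q)}{\Omega-z}\,,\qquad
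\Omega B(\Omega,q)\geq0\,,
\label{B}
\end{equation}
where $B$ includes the delta functions of possible bound states. It
also follows that $|\delta|\leq\pi$.

For later use we note that the spectrum has a lower edge. Below the
threshold, the terms with Fermi functions in \Eq{J} are positive. So
$D^{-1}$ is real and positive, and $B=\delta=0$, for
\begin{equation}
\Omega<\frac{q^2}{4m}-2\nu-E_b\,,\qquad E_b=\frac{\theta(a)}{ma^2}\,.
\label{edge}
\end{equation}

We now differentiate the first line of \Eq{p1}, which produces the
Matsubara sum of $-D\,\partial_\lambda J$. Inserting Eqs.~(\ref{dJ})
and (\ref{B}) and performing the sum, we find
\begin{equation}
\frac{\partial p^{(1)}}{\partial\lambda}=\int_{\qv}\int d\Omega\,
d\Omega'\,B(\Omega,q)\,K(\Omega,\Omega')\,
\partial_\lambda A(\Omega',q)\,,
\label{master}
\end{equation}
with the kernel
\begin{equation}
K=\frac{g(\Omega)-g(\Omega')}{\Omega'-\Omega}
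=g(\Omega)g(\Omega')\,
\frac{e^{\beta\Omega'}-e^{\beta\Omega}}{\Omega'-\Omega}\,.
\label{K}
\end{equation}
The integrals converge. At small frequencies, the zeros of $B$ and
$\partial_\lambda A$ cancel the poles of the Bose functions. At large
frequencies, $B$ and $\partial_\lambda A$ decrease at least like the
inverse square root, and $K$ provides one more inverse power of the
larger frequency and an exponential in the smaller one. Large $q$ is
cut off by \Eq{edge}.

The last factor in \Eq{K} is positive, so $K$ has the sign of
$\Omega\Omega'$. The integrand of \Eq{master} therefore has the sign
of $\Omega'\partial_\lambda A(\Omega',q)$ wherever $B\neq0$. Together
with \Eq{signs}, this proves \Eq{XY}.

The argument also applies at $T=0$, where the normal phase with both
species present has $\nu_\up>\nu_\down>0$. In this case
$s=\sgn(\Omega)\,\theta(|\Omega|/2-|x|)$ and
$K=-\theta(-\Omega\Omega')/|\Omega-\Omega'|$, so the integrand still
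does not change sign. It does not vanish identically either. For small
$q$, one has $B<0$ in the hole-hole continuum, $\partial_\nu A>0$ at
large $\Omega'$, and $\partial_hA<0$ for $|u-h|<\Omega'/2<u+h$. Hence
the inequalities (\ref{XY}) remain strict.

Let us draw the first consequences. Since
$\rho^{\NSR}_{\up,\down}=(X\mp Y)/2$, we have
\begin{equation}
\rho^{\NSR}_\down>\big|\rho^{\NSR}_\up\big|\qquad(h>0)\,.
\label{wrongsign}
\end{equation}
The ordering of the two NSR corrections in Fig.~2 of Ref.~\cite{PDU}
is thus completely general. The NSR correction to
$\rho_\up-\rho_\down$ is opposite to $h$ for all $T$, $a$ and $h$. The
known pathology appears where this correction becomes larger than the
ideal-gas term.

We will also need two properties of the ideal gas. Its density of
states $N(\epsilon)\propto\sqrt\epsilon$ is increasing, and
$\rho_0'(\nu)=\int d\epsilon\,N'(\epsilon)f(\epsilon-\nu)$. With
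$0<-f'<\beta f$, this gives $0<\rho_0''<\beta\rho_0'$. Writing
$\chi_\pm=\chi_\up\pm\chi_\down$, we obtain for $h>0$
\begin{equation}
0<\chi_-/\chi_+<\tanh\beta h\,.
\label{ideal}
\end{equation}
The first inequality holds at $T=0$, too. In particular,
\begin{equation}
\rho_{\max}=\frac X2+\frac{\chi_-}{\chi_+}\,\frac Y2>0\,,
\end{equation}
as announced in \Sec{sec:formalism}.

Tan's contact \cite{Tan} is monotonic in the same way as the pressure.
In ladder approximation it is $C=m^2\int_{\qv}D(\tau=\beta^-,q)$,
where $D(\tau,q)=\int d\Omega\,B\,(1+g)\,e^{-\Omega\tau}$ is positive
for $0<\tau<\beta$. The identity
$\partial_\lambda D=D\,(-\partial_\lambda J)\,D$ becomes a periodic
convolution in imaginary time. Its middle factor,
$\int d\Omega\,\partial_\lambda A\,(1+g)\,e^{-\Omega\tau}$, has the
sign of $\Omega\,\partial_\lambda A$. Thus $C$ increases with $\nu$
and decreases with $h$.

\section{Polarization and spin susceptibility}
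\label{sec:susceptibility}
Because $\rho^{(1)}$ does not depend on the spin, $\rho_\up>\rho_\down$
is equivalent to $h>0$. What has to be determined is the sign of
$\delta\mu=\mu_\up-\mu_\down$. Equation (\ref{family}) implies
$\chi_\up U_\up-\chi_\down U_\down=Y$, whatever the value of
$\rho^{(1)}$. The left-hand side equals
$\chi_-\bar U+\chi_+(U_\up-U_\down)/2$, and therefore
\begin{equation}
\frac{\delta\mu}{2}=h+\frac{Y}{\chi_+}-\frac{\chi_-}{\chi_+}\,\bar U\,.
\label{deltamu}
\end{equation}
The quantity $Y$, which is subtracted from the density difference in
the NSR theory, is now added to the difference of the chemical
potentials. However large it becomes, it cannot change the sign. The
only dangerous term is a repulsive mean shift.

Suppose that $\rho^{(1)}$ lies in the interval (\ref{window}). Then
$\bar U\leq0$, and Eqs.~(\ref{XY}) and (\ref{ideal}) give
$\delta\mu>2h$. Let $\mu_0(\rho)$ be the inverse function of
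$\rho_0(\nu)$. It is concave, so that for $\rho^{(1)}\geq0$
\begin{align}
2h&=\mu_0(\rho_\up-\rho^{(1)})-\mu_0(\rho_\down-\rho^{(1)})\nonumber\\
&\geq\mu_0(\rho_\up)-\mu_0(\rho_\down)=\delta\mu_0\,.
\end{align}
This proves the first relation in \Eq{main} for every choice of
$\rho^{(1)}$ in the interval (\ref{window}), and in particular for the
scheme (\ref{scheme}). The polarization has the right sign, and it
takes a larger $\delta\mu$ than in the ideal gas to produce it. A
spontaneous polarization at $\delta\mu=0$ is excluded.

We also obtain a statement about the unrestricted ZS density with the
shifts (\ref{average}). For $0<\bar U\leq T$, Eqs.~(\ref{ideal}) and
(\ref{deltamu}) give $\delta\mu/2>h-T\tanh\beta h>0$. So this version
has the right sign whenever $\bar U\leq T$.

Let us turn to the spin susceptibility of the unpolarized gas,
$\chi=\lim_{h\to0}(\rho_\up-\rho_\down)/\delta\mu$. For small $h$ we
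have $Y=yh+O(h^3)$, where, from Eqs.~(\ref{dhA}) and (\ref{master}),
\begin{equation}
y=-\frac{m^2}{2\pi^2}\int_{\qv}\frac1q\int d\Omega\,d\Omega'\,
B\,K\,\partial_xs(\Omega',u)>0\,.
\end{equation}
Here $\Omega'$ runs over the continuum and $u$ is evaluated at
$\Omega'$. With $\chi_*=\rho_0'(\nu)$ and $\chi_*'=\rho_0''(\nu)$, we
have $\rho_\up-\rho_\down\simeq2h\chi_*$ and $\chi_-\simeq2h\chi_*'$.
Equation (\ref{deltamu}) then yields
\begin{equation}
\chi=\frac{\chi_*^2}{\chi_*+y/2-\chi_*'\bar U}\,,
\label{chi}
\end{equation}
whereas the NSR result at chemical potential $\nu$ is
$\chi^{\NSR}=\chi_*-y/2$. In the interval (\ref{window}), the
denominator of \Eq{chi} exceeds $\chi_*$. Furthermore
$\nu\leq\mu_0(\rho_\sigma)$, and hence $\chi_*\leq\chi_0$. We conclude
that
\begin{equation}
0<\chi<\chi_*\leq\chi_0\,,
\end{equation}
which completes the proof of \Eq{main}. Where the upper limit in
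\Eq{scheme} is reached, \Eq{chi} reduces to
$\chi=\chi_*^2/(2\chi_*-\chi^{\NSR})$ and can be evaluated directly
from NSR results.

As a check, consider a weak attraction. To first order,
$p^{(1)}=\gamma\rho_0(\nu_\up)\rho_0(\nu_\down)$ with
$\gamma=4\pi|a|/m$, while $\rho^{\ZS}$ is of order $a^3$. Then
$\bar U=-\gamma\rho_\sigma$ and
$y/2=\gamma(\chi_*^2-\rho_\sigma\chi_*')$, and \Eq{chi} becomes the
Stoner formula $\chi=\chi_0/(1+\gamma\chi_0)$. Kashimura et al.\
\cite{Kashimura} pointed out that truncating this geometric series is
one source of negative susceptibilities. Equations (\ref{XY}) and
(\ref{chi}) show that the resummed expression is positive at any
coupling.

The inequality for $\delta\mu$ also has a meaning that does not depend
on a choice of scheme. In the model with $N$ flavors of each spin, the
pressure per flavor is that of the ideal gas plus $p^{(1)}/N$, up to
higher orders in $1/N$ \cite{Nikolic,Veillette}. At fixed densities,
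the exact coefficient of $1/N$ in $\delta\mu-\delta\mu_0$ is therefore
$U_\up-U_\down$ with $\rho^{(1)}=0$. We have shown that it is positive
wherever the expansion about the normal phase exists.

Finally, let us discuss thermodynamic consistency. Regard $\rho^{(1)}$
as an independent variable, put
$\nu_\sigma=\mu_0(\rho_\sigma-\rho^{(1)})$, and define
\begin{equation}
F=\sum_\sigma\big[\nu_\sigma\rho_\sigma-p_0(\nu_\sigma)\big]-p^{(1)}\,,
\end{equation}
where $p_0$ is the ideal-gas pressure of one spin state. Using
\Eq{family}, one finds
\begin{equation}
\frac{\partial F}{\partial\rho_\sigma}=\mu_\sigma\,,\qquad
\frac{\partial F}{\partial\rho^{(1)}}=-2\bar U\,.
\end{equation}
In any region where $\rho^{(1)}$ stays at one of the two ends of the
interval (\ref{window}), the chemical potentials are thus exact
derivatives of the free-energy density $F$. In between, they differ
from the total derivatives of $F$ by
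$2\bar U\,\partial\rho^{(1)}/\partial\rho_\sigma$, which is of second
order in the correlations.

\section{Phase diagram and zero-temperature limit}
\label{sec:phasediagram}
Setting $z=0$ in \Eq{dJ} and using \Eq{signs}, we see that $r(q)$
increases with $h$ and decreases with $\nu$, separately for each $q$.
If $(\nu,h)$ belongs to the normal phase, so does every $(\nu',h')$
with $\nu'\leq\nu$ and $h'\geq h$. At given $\nu$ and $T$ there is at
most one critical value of $h$, whether the instability is of the BCS
or of the FFLO type.

This allows us to discuss the solutions at given densities
$\rho_\up\geq\rho_\down>0$ and $T>0$. For a trial value
$0\leq\rho^{(1)}<\rho_\down$, set
$\nu_\sigma=\mu_0(\rho_\sigma-\rho^{(1)})$. As $\rho^{(1)}$ increases,
$\nu$ decreases and $h$ does not, so the trial values compatible with
\Eq{normal} form an interval ending at $\rho_\down$. On this interval,
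the right-hand side $R$ of \Eq{scheme} is continuous and not negative.
For $\rho^{(1)}\to\rho_\down$ we have $\nu\to-\infty$. The edge
(\ref{edge}) then moves to infinity, and $R\leq\rho_{\max}\to0$. By
the intermediate value theorem, $\rho^{(1)}=R$ has a solution provided
that $R\geq\rho^{(1)}$ somewhere in the interval. This condition is
automatically satisfied if the interval contains $\rho^{(1)}=0$. A
normal solution therefore exists at least wherever the ideal gas with
the same densities satisfies \Eq{normal}, i.e., above the mean-field
instability line. Below that line, the condition determines how far
the normal phase extends.

Where does the upper limit in \Eq{scheme} come into play? At weak
attraction it does not, since $\rho^{\ZS}=O(a^3)$ while
$\rho_{\max}=O(a)$. In the classical regime, to second order in the
fugacities, $\delta$ is the free phase shift and
\begin{equation}
\rho^{\ZS}-\rho_{\max}=-\beta\int_{\qv}\int\frac{d\Omega}{2\pi}\,
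e^{-\beta\Omega}\sin2\delta\,.
\end{equation}
In the continuum, $0<\delta<\pi/2$ for $a<0$ and $\pi/2<\delta<\pi$
for $a>0$. At this order, the ZS density is thus kept on the whole BCS
side, and the upper limit takes over exactly at unitarity. The second
virial coefficient is exact in both cases. In the BEC limit, the bound
state at energy $\Omega_q$ dominates, and both $\rho^{\ZS}$ and
$\rho_{\max}$ tend to the density $\int_{\qv}g(\Omega_q)$ of ideal
dimers.

For the unpolarized gas, $\rho_{\max}=\rho^{\NSR}_\sigma$. The
critical temperatures of the ZS and NSR approaches were computed in
Ref.~\cite{PDU} and nearly coincide at unitarity. From these results
we expect \Eq{scheme} to follow the ZS curve on the BCS side and the
NSR curve on the BEC side. It would then combine the rapid approach of
the former to the BCS limit with the maximum of the latter, which PDU
found to be the more realistic behavior.

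We now consider the limit $T\to0$ of a gas that is sufficiently
polarized to stay normal. To be precise, we assume that $\nu$ and $h$
remain bounded, that $h$ stays away from zero, and that
$r(q)\geq r_0>0$ uniformly in $q$ and $T$. PDU observed numerically
that $\rho^{\ZS}\to0$ in this limit. We will show that
\begin{equation}
|\rho^{(1)}|\leq|\rho^{\ZS}|=O(T^2)\,.
\label{luttinger}
\end{equation}
The first inequality follows from \Eq{scheme} and $\rho_{\max}>0$. To
obtain the second relation, we have to control $\delta$ near
$\Omega=0$.

The derivative of \Eq{A} with respect to $\Omega$ consists of a term
from the limits, which is $\partial_\nu A/2$, and a term containing
$\partial_\Omega s=-[f'(\Omega/2+x)+f'(\Omega/2-x)]/2$. Let
$|\Omega|\leq h/2$. If $u\geq h/2$, we use
$\int dx\,\partial_\Omega s=1$ and $1/q\leq k/(mh)$. If $u<h/2$, then
$|\Omega/2\pm x|>h/4$ in the whole interval of integration, and
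$|f'(\xi)|\leq1/|\xi|$ gives $\partial_\Omega s\leq4/h$. In both cases
\begin{equation}
|\partial_\Omega A|\leq\frac{mk}{\pi^2h}+\frac{m^2}{8\pi^2k}\,.
\end{equation}
Hence $A$ is H\"older continuous with exponent $1/2$ for
$|\Omega|\leq h/2$, uniformly in $q$ and $T$. For all other $\Omega$,
we have $|A|\leq mk/(4\pi^2)$. The dispersion integral
(\ref{subtracted}) is then uniformly continuous at $\Omega=0$. So
there is an $\Omega_0>0$, independent of $q$ and $T$, such that
$\Real D^{-1}\geq r_0/2$ for $|\Omega|\leq\Omega_0$.

Since $\int dx\,s(\Omega,x)=\Omega$, \Eq{A} also gives
$|A|\leq m^2|\Omega|/(4\pi^2q)$. For $|\Omega|\leq\Omega_0$ we
therefore have $|\delta|<\pi/2$ and
\begin{equation}
|\delta|\leq\frac{\pi|A|}{\Real D^{-1}}
\leq\frac{m^2|\Omega|}{2\pi r_0\,q}\,.
\end{equation}
In this range $|\delta-\frac12\sin2\delta|\leq\frac23|\delta|^3
\leq\frac\pi3\delta^2$, and only bounded values of $q$ contribute
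because of \Eq{edge}. The contribution to \Eq{ZS} is at most a
constant times $\int d\Omega\,|g'|\,\Omega^2\propto T^2$. The
contribution of $|\Omega|>\Omega_0$ is exponentially small, by
$|\delta|\leq\pi$ and \Eq{edge}. This proves \Eq{luttinger}.

At $T=0$ we thus have $\rho_\sigma=\rho_0(\nu_\sigma)$. The Fermi
surfaces of the quasiparticles enclose the full densities, which is
the Luttinger theorem. Our scheme then coincides with that of PDU.
Moreover, $-p^{(1)}$ is the pp-RPA correlation energy density
[Eq.~(37) of Ref.~\cite{UrbanSchuck}], and $U_\sigma$ is its
derivative with respect to $\rho_\sigma$. Since $\rho^{(1)}=0$ lies in
the interval (\ref{window}), we obtain for these two theories
\begin{equation}
\mu_\up-\mu_\down>E_{F\up}-E_{F\down}\,,\qquad U_\down<-|U_\up|\,,
\end{equation}
where $E_{F\sigma}$ are the Fermi energies. The second relation
combines $U_\up>U_\down$ with $\bar U<0$. Both hold for every
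scattering length and every polarization above the critical one.
Increasing the polarization at fixed total density lowers $\nu$ and
raises $h$. The pp-RPA correlation energy therefore rises
monotonically with the polarization, and the contact cannot increase.

\section{Summary and discussion}\label{sec:conclusions}
We have shown that the pair correlations described by the ladder
diagrams always grow with the mean chemical potential and always
weaken with the difference of the chemical potentials. The reason is
geometrical. In three dimensions and for equal masses, the spectral
weight of two quasiparticles is the integral of a bell-shaped function
over an interval, whose width is controlled by the mean and whose
position is controlled by the difference. In the normal phase, this
monotonicity is passed on to the pressure and to the contact.

This result explains both the failure of the NSR theory and the
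success of self-consistent shifts. The NSR correction to the
polarization has the wrong sign for all parameters. When it is
absorbed into the shifts, it increases $\mu_\up-\mu_\down$ instead.
For the scheme (\ref{scheme}), we have proved that the polarization
has the right sign throughout the normal phase, that $0<\chi<\chi_0$,
and that the Luttinger theorem is satisfied. The corresponding
observations of Ref.~\cite{PDU} were numerical and limited to
particular couplings.

Let us state the limits of these results. They are exact properties of
the ladder approximation, and of the first order in $1/N$. We have not
proved \Eq{main} for the exact zero-range gas, and we have done no
numerical calculations. At $T>0$, the proof requires the averaged
shifts (\ref{average}) and the restriction (\ref{window}). It does not
cover the evaluation of the self-energy at the Fermi momentum used by
PDU. The restriction produces a kink in the equation of state where it
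sets in. This is an artifact of \Eq{scheme}, and any smoother choice
inside the interval (\ref{window}) satisfies \Eq{main} as well. We
also have not shown that the solution at given densities is unique.

The inequalities do not imply that the whole matrix
$\partial\mu_\sigma/\partial\rho_{\sigma'}$ is positive at finite
polarization. Indeed, $\partial\mu_\down/\partial\rho_\down<0$ was
found in the pp-RPA at strong coupling \cite{UrbanSchuck}. Nor do they
cure the negative occupation numbers that \Eq{G} can produce at low
temperature, or the too large critical polarization at $T=0$. Both
problems are alleviated by a higher degree of self-consistency
\cite{Durel,Pini}. In such theories the two-particle spectral weight
no longer has the form (\ref{A}), and it remains to be seen whether
the monotonicity survives.

\begin{thebibliography}{99}
\bibitem{NSR} P. Nozi\`eres and S. Schmitt-Rink, J. Low Temp. Phys.
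\textbf{59}, 195 (1985).
\bibitem{SadeMelo} C. A. R. S\'a de Melo, M. Randeria, and J. R.
Engelbrecht, Phys. Rev. Lett. \textbf{71}, 3202 (1993).
\bibitem{Review} G. C. Strinati, P. Pieri, G. R\"opke, P. Schuck, and
M. Urban, Phys. Rep. \textbf{738}, 1 (2018).
\bibitem{Shin} Y. Shin, C. H. Schunck, A. Schirotzek, and W. Ketterle,
Nature \textbf{451}, 689 (2008).
\bibitem{Nascimbene} S. Nascimb\`ene, N. Navon, K. J. Jiang, F. Chevy,
and C. Salomon, Nature \textbf{463}, 1057 (2010).
\bibitem{LiuHu} X.-J. Liu and H. Hu, Europhys. Lett. \textbf{75}, 364
(2006).
\bibitem{Parish} M. M. Parish, F. M. Marchetti, A. Lamacraft, and
B. D. Simons, Nat. Phys. \textbf{3}, 124 (2007).
\bibitem{Kashimura} T. Kashimura, R. Watanabe, and Y. Ohashi, Phys.
Rev. A \textbf{86}, 043622 (2012); see also arXiv:1207.2570.
\bibitem{Enss} T. Enss and R. Haussmann, Phys. Rev. Lett.
\textbf{109}, 195303 (2012).
\bibitem{Frank} B. Frank, J. Lang, and W. Zwerger, J. Exp. Theor.
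Phys. \textbf{127}, 812 (2018).
\bibitem{Pini} M. Pini, P. Pieri, and G. C. Strinati, Phys. Rev. B
\textbf{107}, 054505 (2023).
\bibitem{Gubbels} K. B. Gubbels and H. T. C. Stoof, Phys. Rev. A
\textbf{84}, 013610 (2011).
\bibitem{PDU} P.-A. Pantel, D. Davesne, and M. Urban, Phys. Rev. A
\textbf{90}, 053629 (2014); arXiv:1409.3482.
\bibitem{ZS} R. Zimmermann and H. Stolz, Phys. Status Solidi B
\textbf{131}, 151 (1985).
\bibitem{UrbanSchuck} M. Urban and P. Schuck, Phys. Rev. A
\textbf{90}, 023632 (2014); arXiv:1407.2069.
\bibitem{Perali} A. Perali, P. Pieri, G. C. Strinati, and
C. Castellani, Phys. Rev. B \textbf{66}, 024510 (2002).
\bibitem{Pirolo} F. Pirolo, L. Pisani, and P. Pieri,
arXiv:2607.28335.
\bibitem{PieriStrinati} P. Pieri and G. C. Strinati, Eur. Phys. J. B
\textbf{90}, 68 (2017).
\bibitem{Serene} J. W. Serene, Phys. Rev. B \textbf{40}, 10873 (1989).
\bibitem{LuttingerWard} J. M. Luttinger and J. C. Ward, Phys. Rev.
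\textbf{118}, 1417 (1960).
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).
\bibitem{Nikolic} P. Nikoli\'c and S. Sachdev, Phys. Rev. A
\textbf{75}, 033608 (2007).
\bibitem{Veillette} M. Y. Veillette, D. E. Sheehy, and
L. Radzihovsky, Phys. Rev. A \textbf{75}, 043614 (2007).
\bibitem{Durel} D. Durel and M. Urban, Phys. Rev. A \textbf{101},
013608 (2020).
\end{thebibliography}
\end{document}
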